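\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sV}{\mathsf V}
\newcommand{\sU}{\mathsf U}
\newcommand{\ba}{\mathbf a}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Stationary Vlasov--Maxwell--Boltzmann system]
{Stationary solutions of the Vlasov--Maxwell--Boltzmann system in general
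bounded domains: a power compactness approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct non-equilibrium stationary solutions of the
Vlasov--Maxwell--Boltzmann and Vlasov--Poisson--Boltzmann systems for hard
sphere mixtures in any bounded three-dimensional $C^{1,1}$ domain, with diffuse
reflection or incoming data. The solutions are nonnegative and lie near a given
thermal equilibrium, whose electric and magnetic fields may be arbitrarily
large. The linear theory rests on the Fredholm alternative for power compact
operators, which Chen, Hsia and Kawagoe \cite{CHK} applied to a neutral gas in a
convex domain. We use it in a form that is uniform with respect to the fields.
The gain of integrability needed for the power compactness and for the bilinear
estimate comes from Serre's compensated integrability, and involves no
derivative of the fields.
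\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Consider a plasma of $N\ge1$ species, with masses $m_i>0$ and charges
$e_i\in\R$, in a bounded domain $\Om\subset\R^3$. In a steady state the
distribution functions $F=(F_1,\dots,F_N)$ satisfy
\begin{equation}\label{VMB}
\cD_iF_i:=v\cdot\nabla_xF_i+\frac{e_i}{m_i}(E+v\times B)\cdot\nabla_vF_i
=Q_i(F,F)\quad\text{in }\Om\times\R^3 .
\end{equation}
We take the hard sphere operator $Q_i(F,G):=Q_i^+(F,G)-\nu_i[G]F_i$, where
\begin{align*}
Q_i^+(F,G)&:=\sum_j\sigma_{ij}\int_{\R^3}\int_{S^2}|z|F_i(v')G_j(v_*')
\,d\omega\,dv_*,\\
\nu_i[G]&:=\sum_j\sigma_{ij}\int_{\R^3}|z|G_j(v_*)\,dv_* .
\end{align*}
Here $\sigma_{ij}=\sigma_{ji}>0$, the measure $d\omega$ has total mass one,
$z:=v_*-v$, $\beta_{ij}:=m_j/(m_i+m_j)$, and
\begin{equation}\label{post}
v':=v+\beta_{ij}z+\beta_{ij}|z|\omega,\qquad
v_*':=v+\beta_{ij}z-\beta_{ji}|z|\omega .
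\end{equation}
The charge $\rho[F]:=\sum_ie_i\int F_i\,dv$ and the current
$J[F]:=\sum_ie_i\int vF_i\,dv$ determine the fields through
\begin{equation}\label{fields}
\left\{
\begin{aligned}
&E=-\nabla\phi+\cE,\qquad -\Delta\phi=\rho_b+\rho[F]\ \text{ in }\Om,
\qquad \phi=\phi_b\ \text{ on }\partial\Om,\\
&B=B_0+B[F],\qquad
B[F](x):=\kappa\,\nabla\times\int_\Om\frac{J[F](y)}{4\pi|x-y|}\,dy .
\end{aligned}
\right.
\end{equation}
The background charge $\rho_b$, the wall potential $\phi_b$, the applied fields
$\cE$ and $B_0$, and the constant $\kappa\ge0$ are given. The choice $\kappa=0$,
$B_0=0$ is the Vlasov--Poisson--Boltzmann system.

Denote the outer unit normal by $n$, and put
$\Gamma:=\partial\Om\times\R^3$, $\Gamma^\pm:=\Gamma\cap\{\pm v\cdot n>0\}$,
\[
j[F_i](x):=\int_{v\cdot n>0}F_i(x,v)\,v\cdot n\,dv,\qquad
\mu_i(x,v):=\frac{m_i^2}{2\pi T(x)^2}\,e^{-\frac{m_i|v|^2}{2T(x)}},
\]
where $T$ is the wall temperature. Note that $j[\mu_i]=1$. We impose
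\begin{equation}\label{BC}
F_i=\alpha\,\mu_i\,j[F_i]+G_i\quad\text{on }\Gamma^-
\end{equation}
in one of two cases:
\begin{enumerate}
\item[(D)] diffuse reflection, where $\alpha=1$ and $G=0$;
\item[(I)] incoming data, where $\alpha=0$, $G\ge0$, and we set $T=1$.
\end{enumerate}
In case (D), the extension of $J[F]$ by zero is divergence free. Hence
\eqref{fields} solves the stationary Maxwell equations in $\Om$ whenever $\cE$
and $B_0$ are divergence free and curl free.

For a neutral gas, steady states near a Maxwellian were constructed by Guiraud
\cite{Guiraud} in convex domains and by Esposito, Guo, Kim and Marra \cite{EGKM}
in general domains. A small prescribed force was allowed in \cite{EGKM2}.
Recent work treats non-isothermal Maxwell walls \cite{Medina} and the Landau
equation \cite{KimSeo}. With self-consistent fields, most results concern the
evolution problem: see Guo \cite{Guo} for the Vlasov--Maxwell--Boltzmann system
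on the torus, and Mischler \cite{Mischler} and Cao, Kim and Lee \cite{CKL} for
the Vlasov--Poisson--Boltzmann system with boundary. Stationary boundary value
problems were solved by Poupaud \cite{Poupaud} for the Vlasov--Maxwell system,
and by Bostan, Gamba, Goudon and Vasseur \cite{BGGV} for a linear collision
operator.

The closest earlier work is that of Chen and Jin \cite{ChenJin}, who point out
that the stationary problem with the nonlinear collision operator had remained
open. They prove existence, uniqueness, weighted $C^1$ regularity and stability
for one species without magnetic field. Their domain is strictly convex and of
class $C^3$, the boundary condition is (I), and there is a small external
potential whose normal derivative has a strict sign on the wall. Convexity and
the sign condition serve to control $\nabla_vF$. Diffuse reflection is left
there for future work. We know of no existence result for non-equilibrium
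solutions of \eqref{VMB}--\eqref{BC} with diffuse walls, in a non-convex domain,
without the sign condition, with large fields, or with a self-consistent
magnetic field. We obtain one that covers all of these situations at once.

Our starting point is the method of Chen, Hsia and Kawagoe \cite{CHK}, which
goes back to Cercignani and Palczewski \cite{CP}. They show that a power of the
linearized integral operator is compact, exclude a kernel by the $H$-theorem,
and apply the following statement.

\begin{theorem}[\cite{CHK}, Theorem 1.1]\label{thm:Fredholm}
If some power of a bounded operator $\cT$ on a Banach space is compact and
$Id-\cT$ is injective, then $Id-\cT$ has a bounded inverse.
\end{theorem}

In our problem the characteristics depend on the unknown, and we have no
continuity of the integral operator in norm with respect to the fields.
Section~\ref{sec:Fredholm} gives a version of Theorem~\ref{thm:Fredholm} that
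needs only weak continuity.

We look for solutions near an equilibrium
\[
M_i:=\gamma_ie^{-H_i},\qquad H_i:=\tfrac12m_i|v|^2+e_i\phi_0(x),\qquad\gamma_i>0,
\]
where $\phi_0$ solves the Poisson--Boltzmann problem
\begin{equation}\label{PB}
-\Delta\phi_0=\rho_b+\rho[M]\ \text{ in }\Om,\qquad
\phi_0=\phi_b\ \text{ on }\partial\Om .
\end{equation}
This problem is monotone, so for smooth data of any size it has a unique
classical solution. Write $F=M+f$, and let $\psi[f]$ solve
$-\Delta\psi[f]=\rho[f]$ with zero boundary values. Then \eqref{fields} becomes
\[
E=-\nabla\phi_0+\cE-\nabla\psi[f],\qquad B=B_0+B[f].
\]
Put $\jb v:=(1+|v|^2)^{1/2}$ and $\nu:=\nu[M]$, so that
$\nu_0\jb v\le\nu_i\le\nu_1\jb v$ with $\nu_0>0$. Put also
\[
K^+f:=Q^+(M,f)+Q^+(f,M),\qquad Kf:=K^+f-\nu[f]M .
\]
Products of vectors are taken componentwise. We have
$Q(F,F)=Kf-\nu f+Q(f,f)$.

\begin{definition}
Fix $p\ge49$ and $1/2<\vartheta<1$. Let $s:=4p/7$ and
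$W_i(v):=\jb v^4e^{\vartheta m_i|v|^2/2}$.
\begin{enumerate}
\item $\sV$ and $\sU$ are the spaces of $\R^N$-valued functions of $v$ with norms
\[
|f|_{\sV}:=\sum_i\|\jb v^{-1/s}W_if_i\|_{L^s(\R^3)},\qquad
|h|_{\sU}:=\sum_i\|W_ih_i\|_{L^{4p}(\R^3)} .
\]
\item $X:=L^{3p/2}(\Om;\sV)$ and $Y:=L^{3p/4}(\Om;\sU)$. Both are reflexive.
\item $\|f\|_\Gamma^p:=\sum_i\int_\Gamma|W_if_i|^p|v\cdot n|\,dS\,dv$, and
$\|f\|_{\Gamma^-}$ is defined in the same way. We set
\[
\tn f:=\|f\|_X+\|Wf\|_{L^p(\Om\times\R^3)}+\|f\|_\Gamma .
\]
\end{enumerate}
\end{definition}

\begin{definition}
A function $f$, together with a trace on $\Gamma$ that we also call $f$, solves
$\cD_if=h$ if
\begin{equation}\label{weak}
\int_{\Om\times\R^3}(f\,\cD_i\chi+h\chi)\,dx\,dv
=\int_\Gamma f\chi\,v\cdot n\,dS\,dv
\quad\text{for all }\chi\in C_c^1(\R^6).
\end{equation}
Solutions of the boundary value problems in this section are understood in this
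sense. They are required to lie in $X$ and to satisfy $\|f\|_\Gamma<\infty$.
\end{definition}

The strength of the driving is measured by
\[
d:=\|\cE\|_{W^{1,4}(\Om)}+\|T-1\|_{L^\infty(\partial\Om)}
+(1-\alpha)\max_i\|\jb vW_i(G_i-M_i)\|_{L^\infty(\Gamma^-)} .
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Om$ be a bounded connected open set with $C^{1,1}$ boundary. Let
$B_0\in W^{1,\infty}(\Om)$, and let $\phi_0\in W^{2,\infty}(\Om)$ solve
\eqref{PB}. There are positive constants $d_0$, $c$ and $C$ with the following
properties.
\begin{enumerate}
\item If $d\le d_0$, then in each of the cases \textup{(D)} and \textup{(I)} the
problem \eqref{VMB}, \eqref{fields}, \eqref{BC} has a solution $F\ge0$ with
\[
\tn{F-M}\le Cd,\qquad\int_{\R^3}F_i(x,v)\,dv\ge c\quad\text{for a.e. }x\in\Om .
\]
In case \textup{(D)}, $F_i$ and $M_i$ have the same total mass for each $i$.
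\item Consider case \textup{(D)} with $T=1$ and $\cE=\eta\cE_0$. Suppose that
some $e_i$ is nonzero and that $\cE_0\in W^{1,4}(\Om)$ is not a gradient. Then
there is $\varsigma>0$ such that every family $F^\eta$ of solutions as in
\textup{(1)} satisfies
\[
\int_\Om J[F^\eta]\cdot\cE_0\,dx=\varsigma\eta+o(\eta)\qquad(\eta\to0).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
No smallness or sign condition is imposed on $\phi_0$ or $B_0$, and the masses,
charges and cross sections are arbitrary. The characteristics may be trapped,
may focus, and may graze the wall. The second assertion is Ohm's law. It
applies, for example, to a loop voltage around a solid torus, and it shows that
the corresponding states carry a current.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} settles the existence question only. Under the narrower
hypotheses of \cite{ChenJin}, the solution constructed there is also bounded,
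unique and stable. We do not prove these properties in the present generality.
The exponent $p$ may be as large as we wish, but $d_0$ depends on it.
\end{remark}

We first study a linear problem with frozen coefficients. Fix
$0<\nu_*\le\nu_0$. A \emph{set of coefficients} is a quadruple
$\ba=(E_1,B_1,T,\lambda)$, where $E_1$ and $B_1$ are bounded Lipschitz fields on
$\R^3$ and $\lambda_i(x,v)\ge\nu_*\jb v$. In $\cD_i$ we then take
$E=-\nabla\phi_0+E_1$ and $B=B_0+B_1$. The distance from $\ba$ to
$\ba_0:=(0,0,1,\nu)$ is
\[
|\ba|:=\|E_1\|_{L^\infty}+\|B_1\|_{L^\infty}+\|T-1\|_{L^\infty}
+\sum_i\big\|\jb v^{-1}(\lambda_i-\nu_i)\big\|_{L^{3p/4}_xL^\infty_v},
\]
and the distance between two sets is measured by the same norms. With
$\bar f_i:=\iint f_i\,dx\,dv$, put
\[
(\cK f)_i:=(Kf)_i-e_i\,v\cdot\nabla\psi[f]\,M_i-\alpha\bar f_iM_i .
\]
The last term fixes the masses in case (D). The linear problem is
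\begin{equation}\label{lin}
\cD f+\lambda f=\cK f+h\ \text{ in }\Om\times\R^3,\qquad
f=\alpha\mu\,j[f]+r\ \text{ on }\Gamma^- .
\end{equation}

\begin{theorem}\label{thm:lin}
There are $\delta_1>0$ and $C>0$ such that, if $|\ba|\le\delta_1$, $h\in Y$ and
$\|r\|_{\Gamma^-}<\infty$, then \eqref{lin} has exactly one solution, and
$\tn f\le C(\|h\|_Y+\|r\|_{\Gamma^-})$.
\end{theorem}

Let $\cS_\ba(h,r)$ be the solution of \eqref{lin} with the term $\cK f$ removed,
and put $\cT_\ba f:=\cS_\ba(\cK f,0)$. Then \eqref{lin} reads
$(Id-\cT_\ba)f=\cS_\ba(h,r)$. In Section~\ref{sec:lin} we deduce
Theorem~\ref{thm:lin} from two assertions:
\begin{enumerate}
\item[(A)] if $\ba_k\to\ba$ and $f_k\wto0$ in $X$, then $\cT_{\ba_k}^2f_k\to0$ in
$X$;
\item[(B)] $Id-\cT_{\ba_0}$ is injective.
\end{enumerate}
Both (A) and the nonlinear argument rely on the boundedness of
$\cS_\ba(\cdot,0):Y\to X$, which is proved in Section~\ref{sec:smooth}. This map
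doubles the integrability in $x$ and loses integrability in $v$. The gain term
does the opposite, as the next lemma, proved in Section~\ref{sec:pre}, shows.

\begin{lemma}\label{lem:gain}
For $f,g\in\sV$ and $v\in\R^3$,
\begin{equation}\label{gain}
W_i|Q_i^+(f,g)|\le C\jb v^{-1/2}|f|_\sV|g|_\sV,\qquad
|\nu_i[f]|\le C\jb v|f|_\sV .
\end{equation}
If $f_k\wto f$ and $g_k\wto g$ in $\sV$, then $Q^+(f_k,g_k)\to Q^+(f,g)$ in
$\sU$, and $\jb v^{-1}\nu[f_k-f]\to0$ uniformly.
\end{lemma}

The loss term has no such property, so we keep it in the damping $\lambda$.
Smallness in $X$ does not exclude vacuum on a small set, and we therefore
truncate. For $F=M+f$ put
\begin{equation}\label{trunc}
\lambda_i(f):=\max\{\nu_i[F],\nu_*\jb v\},\qquad
\Theta_i(f):=Q_i^+(F,F)-\alpha\bar f_iM_i .
\end{equation}
In Section~\ref{sec:non} we use Theorem~\ref{thm:lin} and Schauder's theorem to
solve
\begin{equation}\label{approx}
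\cD F+\lambda(f)F=\Theta(f)_++(\lambda(f)-\nu[F])M
\end{equation}
with mollified fields. The right side is nonnegative, so $F\ge0$. A related use
of positive parts appears in \cite{EGKM2}. The lower bound of
Section~\ref{sec:lower} and the conservation of mass then show that
\eqref{approx} reduces to \eqref{VMB}, and we remove the mollification. The
second assertion of Theorem~\ref{thm:main} is proved in Section~\ref{sec:Ohm}.

\section{Preliminaries}\label{sec:pre}

Constants may depend on $\Om$, $M$, $B_0$, $p$, $\vartheta$ and the physical
parameters. Except in this section and in Section~\ref{sec:lower}, they may also
depend on $\nu_*$. We extend $\phi_0$ and $B_0$ to elements of
$W^{2,\infty}(\R^3)$ and $W^{1,\infty}(\R^3)$. The Calder\'on--Zygmund estimates
\cite[Chapter 9]{GT} give
\begin{equation}\label{CZ}
\|\nabla\psi[f]\|_{W^{1,4}(\Om)}+\|B[f]\|_{W^{1,4}(\Om)}\le C\|f\|_X .
\end{equation}
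Since $W^{1,4}(\Om)\subset C^{1/4}(\overline\Om)$, weak convergence in $X$
implies uniform convergence of these fields.

\subsection{The transport equation}

Let $E_1$ and $B_1$ be bounded and Lipschitz. A direct computation gives
\begin{equation}\label{DH}
\cD_iH_i=e_i\,v\cdot E_1,\qquad\cD_iM_i=-e_i\,v\cdot E_1\,M_i .
\end{equation}
The backward characteristic $(x_t,v_t)$ of the species $i$ from $(x,v)$ solves
\[
\dot x_t=-v_t,\qquad\dot v_t=-\frac{e_i}{m_i}\big(E(x_t)+v_t\times B(x_t)\big).
\]
Let $\tau:=\inf\{t>0:x_t\notin\Om\}\in[0,\infty]$. The vector field $\cD_i$ is
locally Lipschitz, complete and divergence free, so the following facts are
standard. Integrability on $\Gamma$ refers to the measure $|v\cdot n|\,dS\,dv$.

\begin{proposition}[\cite{ABL,Bardos,BP}]\label{prop:transport}
\leavevmode
\begin{enumerate}
\item If \eqref{weak} holds and $\jb vf$, $h$ and the trace are integrable, then
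$f$ is absolutely continuous along almost every characteristic in $\Om$, with
forward derivative $h$ and with end values given by the trace. In particular,
the chain rule is valid in \eqref{weak}.
\item Let $\nu_*\jb v\le\lambda\le\jb v\ell(x)$ with $\ell\in L^1(\Om)$, and let
$h$ and $g$ be integrable. The problem $\cD_if+\lambda f=h$, $f|_{\Gamma^-}=g$,
has exactly one solution for which $\lambda f$ and the trace are integrable.
Almost everywhere in $\Om\times\R^3$ and on $\Gamma^+$,
\begin{equation}\label{Duhamel}
f(x,v)=\mathbf 1_{\tau<\infty}\,e^{-a(\tau)}g(x_\tau,v_\tau)
+\int_0^\tau e^{-a(t)}h(x_t,v_t)\,dt,
\end{equation}
where $a(t):=\int_0^t\lambda(x_{t'},v_{t'})\,dt'$.
\end{enumerate}
\end{proposition}

We also use the following two known results.

\begin{proposition}[Velocity averaging, \cite{DL}]\label{prop:avg}
Suppose that $v\cdot\nabla_xf_k=g_k+\nabla_v\cdot g_k'$, with $f_k$, $g_k$ and
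$g_k'$ bounded in $L^2(\Om\times\R^3)$. Then, for each
$\chi\in C_c^\infty(\R^3)$, the sequence $\int f_k\chi\,dv$ is relatively
compact in $L^2_{\rm loc}(\Om)$.
\end{proposition}

\begin{proposition}[Compensated integrability, \cite{Serre1,Serre2}]
\label{prop:Serre}
Let $P\in L^1(\R^3)$ be a compactly supported field of symmetric positive
semidefinite $3\times3$ matrices, whose row-wise divergence is a finite measure.
Then
\[
\int_{\R^3}(\det P)^{1/2}\,dx\le C\,\|\operatorname{Div}P\|_{\mathcal M}^{3/2}.
\]
\end{proposition}

\subsection{A geometric estimate}

The next lemma says that, for a short time, the characteristics from one point
cannot concentrate on a small set. It is used only in Section~\ref{sec:lower}.
The use of a maximal function follows Crippa and De Lellis \cite{CDL}.

\begin{lemma}\label{lem:occ}
There are $t_0\in(0,1]$ and $C>0$ with the following property. Let $E_1$ and
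$B_1$ be smooth and compactly supported, with
$\|E_1\|_{L^\infty}+\|B_1\|_{L^\infty}\le1$. Then, for every $x\in\R^3$, every
$\eta>0$ and every Borel function $\ell\ge0$ on $\R^3$,
\[
\Big|\Big\{|v|\le1:\int_0^{t_0}\ell(x_t)\,dt>\eta\Big\}\Big|
\le C\big(\eta^{-1}\|\ell\|_{L^4}+\|\nabla E_1\|_{L^4}+\|\nabla B_1\|_{L^4}\big).
\]
The number $t_0$ may be replaced by any smaller positive number.
\end{lemma}

\begin{proof}
For $|v|\le1$ and $t\le1$ we have $|v_t|\le R$, with $R$ a constant. Let
$\Lambda$ be the Hardy--Littlewood maximal function of
$|\nabla E_1|+|\nabla B_1|$. Then
$\|\Lambda\|_{L^4}\le C(\|\nabla E_1\|_{L^4}+\|\nabla B_1\|_{L^4})$, and
\[
|E(y)-E(y')|+|B(y)-B(y')|\le C(1+\Lambda(y)+\Lambda(y'))\,|y-y'|
\]
for all $y$ and $y'$. Define
\[
t_*(v):=\sup\Big\{t\le t_0:\int_0^t\Lambda(x_{t'})\,dt'\le1\Big\},\qquad
O_t:=\{|v|\le1:t_*(v)\ge t\}.
\]
Take $v,\tilde v\in O_t$, and let $D$ be the supremum of
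$|(v_{t'}-\tilde v_{t'})-(v-\tilde v)|$ over $t'\le t$. On $[0,t]$ we have
$|x_{t'}-\tilde x_{t'}|\le t_0(|v-\tilde v|+D)$. Integrating the equation for
$v_{t'}-\tilde v_{t'}$ gives
\[
D\le Ct_0(|v-\tilde v|+D).
\]
If $t_0$ is small, then $D\le|v-\tilde v|/2$, and so
$|x_t-\tilde x_t|\ge t|v-\tilde v|/2$. Thus $v\mapsto x_t$ is injective on
$O_t$, and its inverse has Lipschitz constant at most $2/t$. Therefore
\[
\int_{O_t}\ell(x_t)\,dv\le\frac8{t^3}\int_{|y-x|\le Rt}\ell(y)\,dy
\le Ct^{-3/4}\|\ell\|_{L^4}.
\]
Integration in $t$ yields
\begin{equation}\label{stop}
\int_{|v|\le1}\int_0^{t_*(v)}\ell(x_t)\,dt\,dv\le C\|\ell\|_{L^4}.
\end{equation}
Taking $\Lambda$ in place of $\ell$, we find
$|\{t_*<t_0\}|\le C\|\Lambda\|_{L^4}$. On the set $\{t_*=t_0\}$ we apply
Chebyshev's inequality to \eqref{stop}.
\end{proof}

\subsection{Regularizing effect of the gain term}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
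The functions $v_*\mapsto\jb v^{-1}|v-v_*|$, $v\in\R^3$, are equicontinuous and
bounded by $C\jb{v_*}$. Hence they form a relatively compact set in the dual of
$\sV$. This proves both statements about $\nu$.

Fix $i$ and $j$. Put $\tilde f:=\jb v^{-1/s}W_i|f_i|$ and
$\tilde g:=\jb v^{-1/s}W_j|g_j|$. Conservation of energy gives
$\jb v\le C(\jb{v'}+\jb{v_*'})$ and $\jb{v'}+\jb{v_*'}\le C\jb v\jb{v_*}$, and it
cancels the Gaussian weights up to a factor $e^{-\vartheta m_j|v_*|^2/2}$. So the
$j$-th term of $W_i|Q_i^+(f,g)|$ is at most
\begin{equation}\label{g1}
C\jb v^{2/s}\int\zeta\,\tilde f(v')\,\tilde g(v_*')\,d\pi,
\end{equation}
where
\[
\zeta:=\jb{v'}^{-4}+\jb{v_*'}^{-4},\qquad
d\pi:=|z|e^{-m_j|v_*|^2/4}\,d\omega\,dv_* .
\]
As $\omega$ varies, $v'$ and $v_*'$ run over spheres of radius comparable to
$|z|$. Hence $\int\zeta\,d\omega\le C\jb z^{-2}$, and
\begin{equation}\label{g2}
\int\zeta^q\,d\pi\le C_q\jb v^{-1}\qquad(q\ge1).
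\end{equation}

For fixed $v$ and $\omega$, each of the maps $z\mapsto v'$ and $z\mapsto v_*'$ has
the form $v+\beta_{ij}z+\beta|z|\omega$ with $\beta\ne0$. Such a map preserves
the component orthogonal to $\omega$ up to a constant factor and a translation.
Along almost every line parallel to $\omega$, the remaining component is
strictly convex or strictly concave. So almost every point has at most two
preimages. The Jacobian is
$\mathcal I=\beta_{ij}^2(\beta_{ij}+\beta\,\omega\cdot z/|z|)$, and
$\int|\mathcal I|^{-1/2}d\omega\le C$. By H\"older's inequality and the area
formula,
\begin{align*}
\int\tilde f(v')^{s/3}d\pi
&\le\Big(\iint\tilde f(v')^s|\mathcal I|\,dz\,d\omega\Big)^{1/3}
\Big(\iint|\mathcal I|^{-1/2}|z|^{3/2}e^{-3m_j|v_*|^2/8}d\omega\,dz\Big)^{2/3}\\
&\le C\jb v\,\|\tilde f\|_{L^s}^{s/3},
\end{align*}
and the same bound holds for $\tilde g(v_*')$. We now apply H\"older's
inequality to \eqref{g1} with the exponents $q$, $s/3$, $s/3$, where
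$1/q=1-6/s$. By \eqref{g2}, the resulting power of $\jb v$ is
\[
\frac2s-\Big(1-\frac6s\Big)+\frac6s=\frac{14}s-1\le-\frac12,
\]
because $s\ge28$. This proves \eqref{gain}.

For the compactness we use the Fourier argument of Bouchut and Desvillettes
\cite{BD} for Lions' theorem \cite{Lions}. Let $Q_{ij}^+$ be the $j$-th term of
$Q_i^+(f,g)$. The change of variables between pre- and post-collisional
velocities gives
\begin{equation}\label{g3}
\int Q_{ij}^+\chi\,dv
=\sigma_{ij}\iint f_i(v)g_j(v_*)|z|\int\chi(v')\,d\omega\,dv\,dv_* .
\end{equation}
Write $f_i(v)g_j(v_*)=\Pi(y,z)$ with $y=v+\beta_{ij}z$, and take
$\chi=e^{-i\xi\cdot v}$. The inner integral in \eqref{g3} is then
$e^{-i\xi\cdot y}\sin(\beta_{ij}|z||\xi|)/(\beta_{ij}|z||\xi|)$. Hence
\[
|\xi|\,|\widehat{Q_{ij}^+}(\xi)|\le C\int|\widehat\Pi(\xi,z)|\,dz,
\]
where $\widehat\Pi$ is the Fourier transform in $y$. By the Cauchy--Schwarz
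inequality and Plancherel's theorem,
$\|\nabla Q_{ij}^+\|_{L^2}\le C\|\jb z^2\Pi\|_{L^2}\le C|f|_\sV|g|_\sV$.

If $f_k\wto f$ and $g_k\wto g$, then $Q^+(f_k,g_k)\to Q^+(f,g)$ in distributions
by \eqref{g3}, and therefore in $L^2_{\rm loc}$ by Rellich's theorem. Since
$\jb v^{-1/2}\in L^{4p}$, the bound \eqref{gain} and dominated convergence give
convergence in $\sU$.
\end{proof}

Choose test functions $\chi_l\in C_c^\infty(\R^3;\R^N)$ that are dense in the
unit ball of the dual of $\sV$, and define a norm on $X$ by
\[
[f]:=\int_\Om\sum_{l\ge1}2^{-l}\Big|\int f\cdot\chi_l\,dv\Big|\,dx .
\]
We say that $f_k\to f$ \emph{in average} if $f_k$ is bounded in $X$ and
$[f_k-f]\to0$. This implies $f_k\wto f$ in $X$. By
Lemma~\ref{lem:gain} and \eqref{CZ}, the maps $\cK:X\to Y$ and
$Q^+:X\times X\to Y$ are bounded.

\begin{corollary}\label{cor:avg}
Let $f_k\to f$ in average. Then $K^+f_k\to K^+f$ and $\cK f_k\to\cK f$ in $Y$,
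and $\jb v^{-1}\nu[f_k-f]\to0$ in $L^{3p/4}_xL^\infty_v$. Moreover,
$Q^+(f_k,f_k)\to Q^+(f,f)$ in measure as $\sU$-valued functions of $x$, and
weakly in $Y$.
\end{corollary}

\begin{proof}
A closed ball of $\sV$ is weakly compact, and the integrand in the definition of
$[\,\cdot\,]$ metrizes its weak topology. By Lemma~\ref{lem:gain}, the maps
$Q^+$ and $\jb v^{-1}\nu[\cdot]$ are uniformly continuous on such balls for this
metric. The set where $|f_k(x)|_\sV+|f(x)|_\sV>L$ has measure $O(L^{-1})$,
uniformly in $k$. Hence all the collision terms converge in measure in $x$. The
linear ones are bounded in $L^{3p/2}_x$, so they converge in $L^{3p/4}_x$. The
quadratic one is bounded in $Y$, so it converges weakly. The other two terms of
$\cK$ are compact by \eqref{CZ}.
\end{proof}

\section{Integrability issues: the smoothing effect of the solution operator}
\label{sec:smooth}

\subsection{Incoming data}

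Serre \cite{Serre1,Serre2} applied Proposition~\ref{prop:Serre} to the momentum
flux of a kinetic density. We apply it to a high power of the solution.

\begin{lemma}\label{lem:in}
If $|\ba|$ is small enough, the solution \eqref{Duhamel} of
$\cD f+\lambda f=h$, $f|_{\Gamma^-}=g$, satisfies
\[
\tn f\le C(\|h\|_Y+\|g\|_{\Gamma^-}).
\]
\end{lemma}

\begin{proof}
We treat one species and omit its index. By \eqref{Duhamel}, we may assume that
$\lambda=\nu_*\jb v$ and $h,g\ge0$. By monotone convergence, we may assume that
$h$ and $g$ are bounded and compactly supported.

Choose $C_0$ with $H+C_0\ge1$ on $\Om\times\R^3$. The weight
$\widetilde W:=(H+C_0)^2e^{\vartheta H}$ is comparable to $W$, and
$|\cD\log\widetilde W|\le C\|E_1\|_{L^\infty}|v|$ by \eqref{DH}. Hence
$u:=\widetilde Wf$ solves $\cD u+\tilde\lambda u=\widetilde Wh$, where
$\nu_*\jb v/2\le\tilde\lambda\le2\nu_*\jb v$. So $u$ is bounded, $\jb vu$ is
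integrable, and
\begin{equation}\label{up}
\cD u^p+p\tilde\lambda u^p=p\,\widetilde Wh\,u^{p-1}.
\end{equation}
Define
\begin{gather*}
I:=\iint\widetilde Wh\,u^{p-1}\,dx\,dv,\qquad
I_0:=\int_{\Gamma^-}u^p|v\cdot n|\,dS\,dv,\\
D(x):=\int\jb vu^p\,dv,\qquad
U(x):=\Big(\int\jb v^{-1}u^s\,dv\Big)^{1/s}.
\end{gather*}
Both $I$ and $I_0$ are finite.

{\sc Step 1.} Integrating \eqref{up}, we get
\begin{equation}\label{s1}
\|D\|_{L^1}+\int_\Gamma u^p|v\cdot n|\,dS\,dv+\iint|\cD u^p|\,dx\,dv
\le C(I+I_0).
\end{equation}

{\sc Step 2.} Let
\[
P(x):=\mathbf 1_\Om(x)\int\frac{v\otimes v}{\jb v}\,u^p\,dv .
\]
Test \eqref{up} with $\chi(x)\cdot v/\jb v$, where $\chi\in C_c^1(\R^3;\R^3)$.
Since $|E+v\times B|\,|\nabla_v(v/\jb v)|\le C$, we obtain from \eqref{s1} that
\[
\Big|\int P:\nabla\chi\,dx\Big|\le C\|\chi\|_{L^\infty}(I+I_0).
\]
Proposition~\ref{prop:Serre} now gives
\begin{equation}\label{s2}
\Big(\int_\Om(\det P)^{1/2}\,dx\Big)^{2/3}\le C(I+I_0).
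\end{equation}

{\sc Step 3.} Let $A$ be symmetric and positive definite with $\det A=1$. As
$s=4p/7$, H\"older's inequality gives
\[
U^s\le\Big(\int\frac{v\cdot Av}{\jb v}\,u^p\,dv\Big)^{4/7}
\Big(\int\frac{dv}{(v\cdot Av)^{4/3}\jb v}\Big)^{3/7}.
\]
The symmetric decreasing rearrangement of $(v\cdot Av)^{-4/3}$ is $|v|^{-8/3}$.
By the Hardy--Littlewood rearrangement inequality, the last integral is at most
$\int|v|^{-8/3}\jb v^{-1}dv$, which is finite. Thus
$U^p\le C\operatorname{tr}(AP)$, with $C$ independent of $A$. The infimum of
$\operatorname{tr}(AP)$ over all such $A$ is $3(\det P)^{1/3}$. So
$U^{3p/2}\le C(\det P)^{1/2}$, and \eqref{s2} yields
\begin{equation}\label{s3}
\|U\|_{L^{3p/2}}^p\le C(I+I_0).
\end{equation}

{\sc Step 4.} We factor
\[
\widetilde Wh\,u^{p-1}=(\widetilde Wh)\,(\jb v^{-1/s}u)\,(\jb v^{1/s}u^{p-2}),
\]
and note that $1/s\le(p-2)/p$. We use H\"older's inequality first in $v$ and
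then in $x$, with the exponents given by
\[
\frac1{4p}+\frac7{4p}+\frac{p-2}p=1,\qquad
\frac4{3p}+\frac2{3p}+\frac{p-2}p=1 .
\]
Together with \eqref{s1} and \eqref{s3}, this gives
\[
I\le C\|h\|_Y\|U\|_{L^{3p/2}}\|D\|_{L^1}^{1-2/p}
\le C\|h\|_Y(I+I_0)^{1-1/p}.
\]
Hence $I+I_0\le C(\|h\|_Y^p+I_0)$, and the lemma follows from \eqref{s1} and
\eqref{s3}.
\end{proof}

\subsection{Diffuse reflection}

\begin{lemma}\label{lem:S}
There is $\delta_0>0$ such that, for $|\ba|\le\delta_0$, the problem
\[
\cD f+\lambda f=h,\qquad f|_{\Gamma^-}=\alpha\mu\,j[f]+r
\]
has exactly one solution $f=\cS_\ba(h,r)$. It satisfies
$\tn f\le C(\|h\|_Y+\|r\|_{\Gamma^-})$, and $f\ge0$ if $h,r\ge0$.
\end{lemma}

\begin{proof}
Case (I) is Lemma~\ref{lem:in}. In case (D) we again omit the species index. The
function $j[M]$ is bounded above and below on $\partial\Om$. If $T$ is close to
$1$, then
\begin{equation}\label{wall}
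|\mu\,j[M]-M|\le C\|T-1\|_{L^\infty}\jb v^{-1}W^{-1}\quad\text{on }\Gamma .
\end{equation}
For $\xi\in L^p(\partial\Om)$, let $f_\xi$ be given by \eqref{Duhamel} with $h=0$
and $g=\mu\,j[M]\,\xi$. Define $\mathcal P\xi:=j[f_\xi]/j[M]$. This is a positive
operator. Integrating the equation for $f_\xi$ shows that it has norm at most
one on $L^1(j[M]\,dS)$.

Extend $n$ to a Lipschitz field with $|n|\le1$. For small $\theta>0$ put
\[
\Phi:=M\Big(1-\theta\,\frac{v\cdot n}{\jb v^2}\Big)+\theta^2M^\vartheta .
\]
We have $|\cD(v\cdot n/\jb v^2)|\le C$, so \eqref{DH} gives
$|\cD\Phi|\le C(\theta+\|E_1\|_{L^\infty}\jb v)\Phi$. Also,
$j[\Phi]\le(1-2c\theta+C\theta^2)j[M]$ for some $c>0$. We fix $\theta$ small and
then take $\delta_0\ll\theta^2$. Using \eqref{wall}, we obtain
\[
\cD\Phi+\lambda\Phi\ge0,\qquad\Phi\ge\mu\,j[M]\ \text{ on }\Gamma^-,\qquad
j[\Phi]\le(1-c\theta)j[M].
\]
By \eqref{Duhamel}, $f_1\le\Phi$, and hence $\mathcal P1\le1-c\theta$. From
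$|\mathcal P\xi|^p\le(\mathcal P1)^{p-1}\mathcal P|\xi|^p$ we see that the norm of
$\mathcal P$ on $L^p(j[M]\,dS)$ is at most $(1-c\theta)^{1-1/p}<1$.

Let $f^0$ be given by \eqref{Duhamel} with source $h$ and $g=r$. The solutions of
our problem are exactly the functions $f^0+f_\xi$ for which
$\xi=\mathcal P\xi+j[f^0]/j[M]$. We have
$\|j[f^0]\|_{L^p}\le C\|f^0\|_\Gamma$ and
$\|\mu\,j[M]\,\xi\|_{\Gamma^-}\le C\|\xi\|_{L^p}$. All the assertions now follow
from the Neumann series for $(Id-\mathcal P)^{-1}$ and Lemma~\ref{lem:in}.
\end{proof}

\subsection{Dependence on the coefficients}

\begin{lemma}\label{lem:cont}
Let $|\ba_k|\le\delta_0$, let $h_k$ be bounded in $Y$, let
$\|r\|_{\Gamma^-}<\infty$, and put $f_k:=\cS_{\ba_k}(h_k,r)$. Then a subsequence
of $f_k$ converges in average. If $\ba_k\to\ba$ and $h_k\wto h$, then
$f_k\to\cS_\ba(h,r)$ in average.
\end{lemma}

\begin{proof}
The norms $\tn{f_k}$ are bounded, and for each species
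\[
v\cdot\nabla_xf_k=h_k-\lambda_kf_k
-\frac{e_i}{m_i}\nabla_v\cdot\big((E_k+v\times B_k)f_k\big).
\]
The product $\lambda_kf_k$ is bounded in $L^{p/2}_xL^2_v$, so
Proposition~\ref{prop:avg} applies. The velocity averages are also bounded in
$L^{3p/2}(\Om)$, and hence they are relatively compact in $L^1(\Om)$. This gives
the first assertion.

For the second, pass to a subsequence along which $f_k$ and its trace converge
weakly. The coefficients converge strongly, so we may pass to the limit in
\eqref{weak} and in the boundary condition. By the uniqueness in
Lemma~\ref{lem:S}, the limit is $\cS_\ba(h,r)$, and the whole sequence converges.
\end{proof}

\section{A uniform Fredholm alternative theorem}\label{sec:Fredholm}

The following extension of Theorem~\ref{thm:Fredholm} is in the spirit of
Anselone's theory of collectively compact operators \cite{Anselone}.

\begin{theorem}\label{thm:uniform}
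Let $\{\cT_\ba\}$ be a uniformly bounded family of operators on a reflexive
Banach space, indexed by a metric space, and let $l\ge1$ be an integer. Assume
that, whenever $\ba_k\to\ba$ and $f_k\wto f$,
\begin{enumerate}
\item $\cT_{\ba_k}f_k\wto\cT_\ba f$;
\item $\|\cT_{\ba_k}^lf_k\|\to0$ if $f=0$.
\end{enumerate}
If $Id-\cT_{\ba_0}$ is injective, then $Id-\cT_\ba$ is invertible for all $\ba$ in
a neighborhood of $\ba_0$, and the inverses are uniformly bounded there.
\end{theorem}

\begin{proof}
We claim that $\|f\|\le C\|(Id-\cT_\ba)f\|$ for all $f$ and all $\ba$ near
$\ba_0$. Otherwise there are $\ba_k\to\ba_0$ and unit vectors $f_k$ with
$(Id-\cT_{\ba_k})f_k\to0$. A subsequence of $f_k$ converges weakly to some $f$.
By (1), $f=\cT_{\ba_0}f$, so $f=0$. By (2),
\[
f_k=\cT_{\ba_k}^lf_k+\sum_{q=0}^{l-1}\cT_{\ba_k}^q(Id-\cT_{\ba_k})f_k\to0,
\]
which is impossible. This proves the claim.

Condition (2), applied to constant sequences $\ba_k=\ba$, shows that each
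$\cT_\ba^l$ is compact. Theorem~\ref{thm:Fredholm} then gives the invertibility,
and the claim gives the bound.
\end{proof}

\section{Existence theory for the linear problem}\label{sec:lin}

We apply Theorem~\ref{thm:uniform} on $X$, with $l=2$ and with the index set
$\{|\ba|\le\delta_0\}$. The uniform bound and condition (1) follow from
Lemmas~\ref{lem:S} and~\ref{lem:cont}. It remains to verify (A) and (B).

\begin{proof}[Proof of \textup{(A)}]
If $f_k\wto0$ in $X$, then $\cK f_k\wto0$ in $Y$. By Lemma~\ref{lem:cont},
$\cT_{\ba_k}f_k\to0$ in average. By Corollary~\ref{cor:avg},
$\cK\cT_{\ba_k}f_k\to0$ in the norm of $Y$. By Lemma~\ref{lem:S},
$\cT_{\ba_k}^2f_k\to0$ in $X$.
\end{proof}

For (B) we prove a slightly more general statement, which is used again in
Section~\ref{sec:Ohm}.

\begin{lemma}\label{lem:H}
Let $\cE\in L^\infty(\Om)$, and let $f$ solve \eqref{lin} with $\ba=\ba_0$, $r=0$
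and $h_i=e_i\,v\cdot\cE\,M_i$. Then $\alpha\bar f_i=0$ and
$\int_\Om J[f]\cdot\cE\,dx\ge0$. If this integral vanishes, then
\[
f_i=(a_i(x)-e_i\psi[f])M_i,\qquad\nabla a_i=e_i\cE,
\]
and $a_i=0$ on $\partial\Om$ in case \textup{(I)}.
\end{lemma}

\begin{proof}
In case (D), integrating the $i$-th equation gives $\bar f_i=0$. Put
$\psi:=\psi[f]$, $L:=K-\nu$ and $g_i:=f_i/M_i+e_i\psi$. Here $\cD_iM_i=0$ and
$\cD_i\psi=v\cdot\nabla\psi$, and $L$ annihilates $(e_i\psi M_i)_i$. Hence
\begin{equation}\label{h1}
M_i\cD_ig_i=L_i(Mg)+e_i\,v\cdot\cE\,M_i .
\end{equation}
Since $\psi$ vanishes on $\partial\Om$, we have $Mg=\alpha\mu\,j[Mg]$ on
$\Gamma^-$. Because $\vartheta>1/2$, the function $M_ig_i^2$ is integrable against
every polynomial in $v$, both in $\Om\times\R^3$ and on $\Gamma$. Multiplying
\eqref{h1} by $g_i$, we get
\begin{equation}\label{h2}
\frac12\sum_i\int_\Gamma M_ig_i^2\,v\cdot n\,dS\,dv
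-\sum_i\iint g_iL_i(Mg)\,dx\,dv=\int_\Om J[f]\cdot\cE\,dx .
\end{equation}

The boundary term is nonnegative. In case (I) it vanishes only if the trace of
$g$ is zero. In case (D), by Jensen's inequality, it vanishes only if the trace
of each $g_i$ is independent of $v$. The second term on the left of \eqref{h2}
equals
\[
\frac14\sum_{i,j}\sigma_{ij}\int|z|\,M_i(v)M_j(v_*)
\big(g_i(v')+g_j(v_*')-g_i(v)-g_j(v_*)\big)^2\,d\omega\,dv_*\,dv\,dx .
\]
It is nonnegative, and by the description of the collision invariants of a
mixture (see \cite{ABT}) it vanishes only if
\[
g_i=a_i(x)+m_i\,b(x)\cdot v+\tfrac12m_i\,c(x)|v|^2 .
\]

Suppose that both terms vanish. Then $L(Mg)=0$, and \eqref{h1} becomes
$\cD_ig_i=e_i\,v\cdot\cE$ in distributions. The terms of degree three, two and one
in $v$ give
\[
\nabla c=0,\qquad\nabla b+(\nabla b)^{\mathsf T}=0,\qquad
\nabla a_i+e_i(B_0\times b-c\nabla\phi_0)=e_i\cE .
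\]
So $c$ is constant, $b$ is a rigid velocity field, and $a_i$ is Lipschitz. The
trace of $g$ is therefore its restriction to $\Gamma$. It follows that $b$ and $c$
vanish on $\partial\Om$, and so does $a_i$ in case (I). A rigid velocity field
that vanishes on $\partial\Om$ is zero. Hence $b=0$, $c=0$ and
$\nabla a_i=e_i\cE$.
\end{proof}

\begin{proof}[Proof of \textup{(B)}]
Let $f=\cT_{\ba_0}f$, and apply Lemma~\ref{lem:H} with $\cE=0$. As $\Om$ is
connected, each $a_i$ is constant, and $a_i\bar f_i=0$ in both cases. Therefore
\[
\int_\Om|\nabla\psi|^2\,dx=\sum_i\iint e_i\psi f_i\,dx\,dv
=\sum_i\Big(a_i\bar f_i-\iint\frac{f_i^2}{M_i}\,dx\,dv\Big)
=-\sum_i\iint\frac{f_i^2}{M_i}\,dx\,dv ,
\]
which forces $f=0$.
\end{proof}

Theorem~\ref{thm:uniform} now gives a unique solution of \eqref{lin}, with the
required bound on $\|f\|_X$. The bound on $\tn f$ follows from
$f=\cS_\ba(\cK f+h,r)$ and Lemma~\ref{lem:S}. This proves Theorem~\ref{thm:lin}.

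\section{A lower bound for the collision frequency}\label{sec:lower}

The next lemma determines $\nu_*$. Nothing in its hypotheses or in its proof
depends on $\nu_*$.

\begin{lemma}\label{lem:lower}
There are $\nu_*\in(0,\nu_0]$, $c>0$ and $\delta_2>0$ with the following
property. Let $E_1$ and $B_1$ be smooth and compactly supported, and let
$F=M+f\ge0$ solve $\cD F+\lambda F=\Sigma$ and \eqref{BC}. Assume that
\[
0\le\lambda\le\nu+|\nu[f]|,\qquad\Sigma\in Y,\qquad\Sigma\ge\Theta(f)_+,
\]
and that
$d+\|f\|_X+\|E_1\|_{W^{1,4}(\R^3)}+\|B_1\|_{W^{1,4}(\R^3)}\le\delta_2$. Then
\[
\nu_i[F]\ge\nu_*\jb v\quad\text{and}\quad\int F_i\,dv\ge c\qquad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Let $t_0$ and $R$ be as in Lemma~\ref{lem:occ} and its proof. For $|v|\le1$ we have
$x_t=x-tv+O(t^2)$, and $\Om$ satisfies a uniform interior ball condition. After
decreasing $t_0$, we may therefore assume that
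\begin{equation}\label{ball}
\tau(x,v)>t_0\quad\text{if }x\in\partial\Om,\ |v|\le1,\ v\cdot n\ge\tfrac12 .
\end{equation}
Let $\ell(x):=|f(x)|_\sV+|f(x)|_\sV^2+\|f\|_X$ in $\Om$, and let $\ell:=0$ outside.
Then $\|\ell\|_{L^4}\le C\delta_2$. We have
\begin{equation}\label{Theta}
\Theta(f)=\nu M+K^+f+Q^+(f,f)-\alpha\bar fM .
\end{equation}
By \eqref{gain}, there are positive constants $c_1\le1\le C_1$ such that
\[
\lambda_i\le C_1(1+\ell),\qquad\Sigma_i\ge c_1-C_1\ell\qquad\text{for }|v|\le R .
\]
Given $x$, call $v$ \emph{good} if $|v|\le1$ and
$\int_0^{t_0}\ell(x_t)\,dt\le c_1t_0/(2C_1)$. By Lemma~\ref{lem:occ}, for every $x$
the velocities in the unit ball that are not good form a set of measure at most
$C\delta_2$.

We integrate the equation along the characteristic up to the time
$\min\{\tau,t_0\}$, and use $F\ge0$ and $\Sigma\ge0$. For almost every $(x,v)$ in
$\Om\times\R^3$ or in $\Gamma^+$ with $v$ good, we find
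\begin{equation}\label{low}
F_i(x,v)\ge e^{-2C_1}\times
\begin{cases}
c_1t_0/2&\text{if }\tau>t_0,\\
F_i(x_\tau,v_\tau)&\text{if }\tau\le t_0 .
\end{cases}
\end{equation}
If $\delta_2$ is small, \eqref{ball} and \eqref{low} bound $j[F_i]$ below by a
positive constant. In case (D), it follows that $F_i\ge c_2>0$ on
$\Gamma^-\cap\{|v|\le R\}$. In case (I), the same is true because $d$ is small.

Returning to \eqref{low}, we conclude that, for almost every $x\in\Om$, we have
$F_i(x,\cdot)\ge c_3>0$ on at least half of the unit ball. Both bounds follow.
\end{proof}

\section{Existence for the nonlinear problem}\label{sec:non}

We prove the first assertion of Theorem~\ref{thm:main}. Fix $\nu_*$ as in
Lemma~\ref{lem:lower}. If $d=0$, then $F=M$ is a solution, so we assume $d>0$.

Let $\cJ_\epsilon$ denote a fixed bounded extension operator
$W^{1,4}(\Om)\to W^{1,4}(\R^3)$, with supports in a fixed ball, followed by
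mollification at the scale $\epsilon$. Then
\begin{equation}\label{moll}
\|\cJ_\epsilon u\|_{W^{1,4}(\R^3)}
+\epsilon^{-1/4}\|\cJ_\epsilon u-u\|_{L^\infty(\Om)}\le C\|u\|_{W^{1,4}(\Om)} .
\end{equation}
For $g$ in the ball $X_\delta:=\{\|g\|_X\le\delta\}$, define
$\ba(g):=(E_1,B_1,T,\lambda(g))$, where
\[
E_1:=\cJ_\epsilon(\cE-\nabla\psi[g]),\qquad B_1:=\cJ_\epsilon B[g],
\]
and $\lambda(g)$ is given by \eqref{trunc}. Since $\nu\ge\nu_*\jb v$, we have
$|\lambda(g)-\nu|\le|\nu[g]|$. Hence $|\ba(g)|\le C(d+\delta)$. Define also
\begin{align*}
h_i(g)&:=Q_i^+(g,g)+\Theta_i(g)_-+e_i\,v\cdot(E_1+\nabla\psi[g])M_i,\\
r&:=\alpha\mu\,j[M]+G-M,
\end{align*}
where $\Theta_-:=\Theta_+-\Theta$. Let $\Psi(g)$ be the solution of \eqref{lin}
with the data $\ba(g)$, $h(g)$ and $r$. By \eqref{DH} and \eqref{Theta}, $f$ is a
fixed point of $\Psi$ exactly when $F=M+f$ solves \eqref{approx} and \eqref{BC}
with the mollified fields.

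\begin{lemma}\label{lem:fixed}
There are $C_*$, $d_0$ and $\epsilon_0$ such that, for $d\le d_0$ and
$\epsilon\le\epsilon_0$, the map $\Psi$ has a fixed point $f$ with
$\tn f\le C_*d$.
\end{lemma}

\begin{proof}
We first show that $\|\Theta(g)_-\|_Y=o(\delta)$ as $\delta\to0$, uniformly on
$X_\delta$. Put $\ell(x):=|g(x)|_\sV+\|g\|_X$, so that
$\|\ell\|_{L^{3p/2}}\le C\delta$. By \eqref{Theta} and \eqref{gain},
\[
W_i\Theta_i(g)_-\le C\jb v^{-1/2}
\big(\ell^2+\ell\,\mathbf 1_{\{W_i\nu_iM_i\le C\ell\}}\big).
\]
The term $\ell^2$ contributes $O(\delta^2)$ to the norm in $Y$. Where
$\ell>\delta^{1/2}$ we have $\ell\le\delta^{-1/2}\ell^2$, which contributes
$O(\delta^{3/2})$. Where $\ell\le\delta^{1/2}$, the indicator function vanishes
unless $|v|\ge R_\delta$, with $R_\delta\to\infty$ as $\delta\to0$. Since
$\jb v^{-1/2}\in L^{4p}$, this part contributes $o(\delta)$.

Next, $\|Q^+(g,g)\|_Y\le C\delta^2$. By \eqref{CZ} and \eqref{moll},
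$|E_1+\nabla\psi[g]|\le C(d+\epsilon^{1/4}\delta)$ in $\Om$. By \eqref{wall} and
the definition of $d$, $\|r\|_{\Gamma^-}\le Cd$. Theorem~\ref{thm:lin} therefore
gives
\[
\tn{\Psi(g)}\le C_2d+C_2\epsilon^{1/4}\delta+o(\delta).
\]
Take $C_*:=2C_2$ and $\delta:=C_*d$. If $d$ and $\epsilon$ are small, then
$\tn{\Psi(g)}\le\delta$, so $\Psi$ maps $X_\delta$ into itself.

Give the convex set $X_\delta$ the topology of the norm $[\,\cdot\,]$. We have
\begin{equation}\label{Psi}
\Psi(g)=\cS_{\ba(g)}\big(\cK\Psi(g)+h(g),r\big).
\end{equation}
By Lemma~\ref{lem:cont}, $\Psi(X_\delta)$ is contained in a compact subset of
$X_\delta$.

To prove continuity, let $g_k\to g$ in average. By \eqref{CZ} and
Corollary~\ref{cor:avg}, $\ba(g_k)\to\ba(g)$. By the same corollary, $h(g_k)$ is
bounded in $Y$ and converges to $h(g)$ in measure as a $\sU$-valued function.
Hence $h(g_k)\wto h(g)$ in $Y$. By \eqref{Psi} and Lemma~\ref{lem:cont}, every
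limit point of $\Psi(g_k)$ solves \eqref{lin} with the data $\ba(g)$, $h(g)$ and
$r$. By uniqueness, it equals $\Psi(g)$. Thus $\Psi$ is continuous, and Schauder's
theorem gives a fixed point.
\end{proof}

\begin{lemma}\label{lem:remove}
If $d_0$ is small enough, the function $F=M+f$ of Lemma~\ref{lem:fixed} satisfies
$F\ge0$, $\int F_i\,dv\ge c$ and $\alpha\bar f_i=0$. It solves $\cD F=Q(F,F)$
with the mollified fields.
\end{lemma}

\begin{proof}
The right side $\Sigma$ of \eqref{approx} belongs to $Y$, and
$\Sigma\ge\Theta(f)_+\ge0$. By Lemma~\ref{lem:S},
$F=\cS_{\ba(f)}(\Sigma,G)\ge0$. Lemma~\ref{lem:lower} then applies. It gives the
bound on the density and the identity $\lambda(f)=\nu[F]$. So
\[
\cD_iF_i+\nu_i[F]F_i=\big(Q_i^+(F,F)-\alpha\bar f_iM_i\big)_+,
\qquad Q_i^+(F,F)\ge0 .
\]
In case (I) this is the desired equation.

In case (D), the net flux of $F_i$ through the wall is zero, and
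$\iint Q_i^+(F,F)=\iint\nu_i[F]F_i>0$. Integrating the equation, we get
\[
\iint\Big\{\big(Q_i^+(F,F)-\bar f_iM_i\big)_+-Q_i^+(F,F)\Big\}\,dx\,dv=0 .
\]
If $\bar f_i<0$, the integrand is positive. If $\bar f_i>0$, it equals
$-\min\{Q_i^+(F,F),\bar f_iM_i\}$, which is nonpositive and not identically zero.
Hence $\bar f_i=0$.
\end{proof}

It remains to let $\epsilon\to0$. Call the solutions just obtained
$F^\epsilon=M+f^\epsilon$. By \eqref{Psi} and Lemma~\ref{lem:cont}, along a
sequence $f^\epsilon\to f$ in average, and the traces converge weakly. By
\eqref{CZ} and \eqref{moll}, the mollified fields converge uniformly in $\Om$ to
the fields \eqref{fields} of $F:=M+f$. By Corollary~\ref{cor:avg},
$Q^+(F^\epsilon,F^\epsilon)$ and $\nu[F^\epsilon]F^\epsilon$ converge weakly to
$Q^+(F,F)$ and $\nu[F]F$. We may therefore pass to the limit in \eqref{weak} and
\eqref{BC}. Nonnegativity, the lower bound on the density, the masses and the
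bound $\tn f\le C_*d$ all persist under weak limits. This proves the first
assertion of Theorem~\ref{thm:main}.

\section{The current driven by an applied field}\label{sec:Ohm}

We prove the second assertion of Theorem~\ref{thm:main}. Write
$F^\eta=M+\eta f^\eta$. Then $\tn{f^\eta}\le C$ and $\bar f^\eta_i=0$. With the
fields of $F^\eta$ in $\cD_i$, we have
\[
\cD_if_i^\eta+\nu_if_i^\eta
=(\cK f^\eta)_i+e_i\,v\cdot\cE_0\,M_i+\eta\,Q_i(f^\eta,f^\eta),
\qquad f^\eta|_{\Gamma^-}=\mu\,j[f^\eta].
\]
As $\eta\to0$, the fields converge uniformly to $-\nabla\phi_0$ and $B_0$, and the
last term of the equation tends to zero in $L^1$ by \eqref{gain}. So every weak
limit point of $f^\eta$ solves \eqref{lin} with $\ba=\ba_0$, $r=0$ and
$h_i=e_i\,v\cdot\cE_0\,M_i$. By Theorem~\ref{thm:lin}, this problem has exactly one
solution $f^0$, which does not depend on the family. Consequently
\[
\frac1\eta\int_\Om J[F^\eta]\cdot\cE_0\,dx\longrightarrow
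\varsigma:=\int_\Om J[f^0]\cdot\cE_0\,dx .
\]
By Lemma~\ref{lem:H}, $\varsigma\ge0$. If $\varsigma$ were zero, then $e_i\cE_0$
would be a gradient for every $i$, contrary to the hypothesis. Hence
$\varsigma>0$, and Theorem~\ref{thm:main} is proved.

\end{document}
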